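# Anomaly/transport reciprocity in ideal gases of arbitrary spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** The replacement rule reads the anomaly-induced transport of a chiral gas off its anomaly polynomial. It is a statement in the derivative expansion, and it fails for gravitini. We derive an exact law of which it is a limit. For an ideal gas of massless particles of any finite spin in $d=2n\ge4$ dimensions, at imaginary angular velocities, we compute the net flux of free energy along the axis of rotation. The sum of this flux over the $n$ ways of choosing which frequency is the temperature gives the full anomaly polynomial, up to an explicit piecewise linear term. At high temperature the law yields a replacement rule valid for every spin. The original rule holds precisely for spin at most one, and for fermions of higher spin it is off by a Chern–Simons term of integer level.

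## 1 Introduction

A rotating fluid of chiral particles carries currents along its axis even in equilibrium. The coefficients of these currents are tied to the gauge anomalies of the fluid [2] and, more surprisingly, to its gravitational anomalies [3]. In $d=2n$ dimensions they are collected, at leading order, in one polynomial $\mathfrak F(T,\mu)$ of degree $n+1$ [4]. What is known about this relation can be summarized as follows.

1. For an ideal Weyl gas, Loganayagam and Surówka [1] found that $\mathfrak F$ follows from the anomaly polynomial by the *replacement rule*
$$\mathfrak F=\mathcal P_{anom}\big(F\mapsto\mu,\ p_1\mapsto-T^2,\ p_{k>1}\mapsto0\big).\tag{1.1}$$

2. Jensen, Loganayagam and Yarom [5,6] extended the rule to curved backgrounds and interacting theories, within the derivative expansion, from a consistency condition on cones. Their rule amounts to adjoining the eigenvalue $2\pi iT$ to the curvature. Global anomalies fix such coefficients modulo integers [7,8].

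3. The rule holds for chiral $p$-forms but fails for gravitini [9]. It is argued in [9] that a chiral fermion of any spin gives the Weyl result rescaled by its $U(1)$ anomaly. In four dimensions the vortical current is linear in the helicity $s$ [10], whereas the gravitational anomaly is proportional to $2s^3-s$. This conflict is discussed in [11].

4. Beyond the derivative expansion, free gases have been studied at imaginary angular velocity, where their thermodynamics is fractal [12]. The axial flux of four-dimensional Dirac fermions was evaluated in this setting in [13].

Two things are missing from this picture. No exact relation between transport and the anomaly polynomial is available at finite rotation. Above spin one, the gravitational anomaly does not appear to govern the transport at all. We settle both points for ideal gases.

In §2 we define the net flux $\mathcal G$ of free energy along the axis. It depends on $n$ frequencies, namely $b_0=2\pi T$ and the imaginary angular velocities $b_1,\dots,b_{n-1}$, and on an imaginary chemical potential $\nu$. After a two-dimensional warm-up in §3, we compute $\mathcal G$ for every massless particle in §4 and write down the anomaly polynomial in §5.

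Let $\mathcal G_j$ be the flux of the same gas with $b_0$ and $b_j$ exchanged. Our main result, proved in §6 for almost every $b$ and all real $\nu$, is the reciprocity law
$$\sum_{j=0}^{n-1}\frac{\mathcal G_j}{b_j}=-(2\pi)^{n-1}\,\frac{\mathcal P_{anom}(b;\nu)}{b_0b_1\cdots b_{n-1}}+\frac{\sigma}{2\pi}\,\mathcal N .\tag{1.2}$$
Here $\sigma=+1$ for bosons and $-1$ for fermions. The anomaly polynomial is evaluated with curvature eigenvalues $b_j$ and field strength $\nu$, so every Pontryagin class contributes. The term $\mathcal N$ is an explicit finite sum of piecewise linear functions. It vanishes on an open set of parameters for Weyl fermions, and also for gravitini when $d\ge6$.

In §7 we take the high-temperature limit. This recovers the rules of [1,6] for spin at most one and gives the correct rule for all other spins. Section 8 contains checks in four dimensions and the continuation to real rotation.

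The idea of permuting the thermal circle with rotation angles has precedents. It underlies the modular properties of supersymmetric indices [14] and of free conformal partition functions on spheres [15]. Closest in form is the cyclic sum rule of Advant et al. [16], which extracts the Weyl $a$-anomaly from a sphere partition function, order by order in $\beta$. The law (1.2) concerns the chiral anomalies, holds without any expansion, and does not need conformal symmetry.

## 2 The basic setup

We split space into an axis $z$ and $n-1$ planes with angular momenta $J_l$. Throughout, $l$ runs over $1,\dots,n-1$ and $j$ over $0,\dots,n-1$.

A massless particle of finite spin is specified by a charge $q$ and an irreducible representation $V_\lambda$ of the little group $Spin(2n-2)$, with highest weight
$$\lambda_1\ge\dots\ge\lambda_{n-2}\ge|\lambda_{n-1}|.$$
The entries are integers for bosons and half-odd integers for fermions. We call $\lambda_1$ the spin. The antiparticle carries $V_\lambda^*$ and $-q$.

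We treat one species, meaning a particle together with its antiparticle. Species add, and a self-conjugate particle counts one half. The mirror image of $\lambda$ is $\bar\lambda=(\lambda_1,\dots,-\lambda_{n-1})$. It has the opposite flux and anomaly, so we take $\lambda_{n-1}>0$.

Real rigid rotation is ill-defined in unbounded space. We therefore set
$$b_0=2\pi T,\qquad \Omega_l=-ib_l,\qquad \mu=i\nu,\qquad b_j>0,\quad \nu\in\mathbb R .\tag{2.1}$$
We call $b$ *generic* if for each $j$
$$\sum_{k\ge1}\frac1{k^2}\prod_{j'\ne j}\big|\sin(\pi kb_{j'}/b_j)\big|^{-1}<\infty .\tag{2.2}$$
Almost every $b$ is generic (appendix A), and the ratios of a generic $b$ are irrational.

Particles of high spin have no gauge-invariant local currents, so we work with one-particle states. For $p_z>0$ we identify the polarizations at momentum $p$ with those along $+\hat z$, using the shortest rotation from $\hat z$ to $\hat p$. For $p_z<0$ we use $-\hat z$ instead. These identifications commute with the $J_l$.

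At fixed $p_z$ the states then form $L^2(\mathbb R^{2n-2})\otimes V_\lambda$ if $p_z>0$, and $L^2(\mathbb R^{2n-2})\otimes V_{\bar\lambda}$ if $p_z<0$. The mirror image appears because a rotation by $\pi$ that reverses $z$ can be chosen to reverse $J_{n-1}$ and fix the other $J_l$. The transverse position is $x_\perp=i\partial/\partial p_\perp$.

As in [1], the Gibbs current is the velocity weighted by the one-particle free energy
$$g=\sigma T\ln\!\big(1-\sigma e^{-\beta(H-\Omega\cdot J-q\mu)}\big),\qquad H=|p| .$$
We measure its flux through a Gaussian window and then open the window:
$$\mathcal G=\lim_{\epsilon\to0}\ \sum_{\text{particle, antiparticle}}\int\frac{dp_z}{2\pi}\,\mathrm{Tr}\Big[e^{-\epsilon x_\perp^2/2}\,\frac{p_z}{H}\,g\,e^{-\epsilon x_\perp^2/2}\Big].\tag{2.3}$$

To relate $\mathcal G$ to $\mathfrak F$, take the hydrodynamic Gibbs current of [1,4] at zero magnetic field, whose Hodge dual is $\mathfrak F\,(2\omega)^{n-1}\wedge u$. Under rigid rotation the local $T$ and $\mu$ are $\gamma$ times their values on the axis. Here $\gamma^{-2}=1+\sum_l b_l^2\rho_l^2$, and $\rho_l$ is the radius in the $l$-th plane. The axial component of the current is $(n-1)!\,\gamma^{2n+1}\,\mathfrak F\prod_l2\Omega_l$, and this fixes our orientation. We redshift it by $1/\gamma$ and use $\int d^{2n-2}x\,\gamma^{2n}=\pi^{n-1}/[(n-1)!\prod_lb_l^2]$ to get
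$$\mathcal G\simeq(-2\pi)^{n-1}\frac{\mathfrak F(T,\mu)}{\Omega_1\cdots\Omega_{n-1}}\qquad\text{for slow rotation.}\tag{2.4}$$
Thus $\mathfrak F$ is the leading coefficient of $\mathcal G$.

## 3 A first look: the 2d Weyl gas

In two dimensions there are no planes to rotate. Expanding the logarithm in $g$ for a right-moving fermion gives
$$\mathcal G=\frac{b_0^2}{(2\pi)^3}\sum_{k\ne0}\frac{(-1)^k}{k^2}e^{2\pi ikq\nu/b_0}=\frac1{2\pi}\Big[\frac{q^2\nu^2}{2}-\frac{b_0^2}{24}-b_0\sum_{m=\frac12,\frac32,\dots}(|q\nu|-mb_0)_+\Big],$$
where $t_+=\max(t,0)$. The first two terms are the anomaly polynomial, with $b_0$ as the curvature eigenvalue. A polynomial cannot be periodic in $\nu$, and the last term supplies the kinks that restore periodicity.

This is (1.2) with $n=1$. In higher dimensions the anomaly polynomial is symmetric in $n$ eigenvalues, while the flux singles out one of them as the temperature. An exact law must therefore involve $n$ fluxes.

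## 4 The chiral flux for arbitrary spin

Write $\mathrm{ch}V(x)=\mathrm{tr}_V\,e^{x\cdot J}$. Let $W$ be the irreducible representation of $Spin(2n-1)$ with highest weight $(\lambda_1-\frac12,\dots,\lambda_{n-1}-\frac12)$, and let $\phi$ be its character. Then
$$\mathrm{ch}V_\lambda(x)-\mathrm{ch}V_{\bar\lambda}(x)=\phi(x)\prod_l2\sinh(x_l/2).\tag{4.1}$$
This is a case of the character formula of Gross, Kostant, Ramond and Sternberg [17]. A short proof is in appendix B.

For $p_z\neq0$ we may expand
$$g=-\sigma T\sum_{k\ge1}\frac{\sigma^k}{k}\,e^{-k\beta H}e^{-ik\beta\, b\cdot J}e^{ik\beta q\nu},\qquad b\cdot J=\sum_lb_lJ_l .$$
The operator $e^{-\epsilon x_\perp^2/2}e^{-k\beta H/2}$ is Hilbert–Schmidt, and its squared norm integrated over $p_z$ is proportional to $k^{1-2n}$. For $\epsilon>0$ the trace in (2.3) therefore exists and can be taken term by term.

Let $R_k$ be the transverse rotation by the angles $k\beta b_l$. Let $K_\epsilon(p)=(4\pi\epsilon)^{1-n}e^{-p^2/4\epsilon}$ be the momentum-space kernel of $e^{-\epsilon x_\perp^2}$. The two signs of $p_z$ give the same orbital integral with opposite velocities. The $k$-th term for the particle is thus
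$$-\sigma T\,\frac{\sigma^k}{k}\,e^{ik\beta q\nu}\,\big(\mathrm{ch}V_\lambda-\mathrm{ch}V_{\bar\lambda}\big)(-ik\beta b)\;I_k(\epsilon),$$
$$I_k(\epsilon)=\int_0^\infty\frac{dp_z}{2\pi}\int d^{2n-2}p_\perp\,\frac{p_z}{|p|}\,e^{-k\beta|p|}\,K_\epsilon\big((1-R_k)p_\perp\big).$$
The kernel is positive, has unit integral and concentrates at the origin as $\epsilon\to0$. Also $\det(1-R_k)=\prod_l4\sin^2(k\beta b_l/2)$. Hence
$$0\le I_k(\epsilon)\le\lim_{\epsilon\to0}I_k(\epsilon)=\frac{1}{2\pi k\beta\prod_l4\sin^2(k\beta b_l/2)} .\tag{4.2}$$

By (4.1), the difference of characters cancels one sine in each plane. The $k$-th term is then bounded, uniformly in $\epsilon$, by a constant times the $k$-th term of (2.2). For generic $b$, dominated convergence lets us take $\epsilon\to0$ under the sum. The antiparticle contributes the same terms with $k\to-k$, and we obtain
$$\mathcal G=-\sigma\,\frac{b_0^2}{(2\pi)^3}\sum_{k\ne0}\frac{\sigma^k}{k^2}\;\frac{e^{2\pi ikq\nu/b_0}\;\phi(2\pi ikb_1/b_0,\dots,2\pi ikb_{n-1}/b_0)}{\prod_l2i\sin(\pi kb_l/b_0)} .\tag{4.3}$$
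The series is real and converges absolutely. The spin of the particle enters only through $W$ and the statistics.

## 5 Anomaly polynomials for arbitrary spin

A covariant description of a massless field replaces each transverse vector index by a spacetime index and subtracts two ghosts. On characters, $\sum_l2\cosh x_l$ becomes $\sum_j2\cosh x_j-2$. We now make this precise.

Put $y_j=2\cosh x_j-2$, and let $e_k$ be the elementary symmetric polynomials. The character $\phi$ is symmetric and is even in each variable. Its weights are integral for fermions and half-odd for bosons. Hence there is a unique integer polynomial $\Phi$ such that
$$\phi=\Phi(e_1,\dots,e_{n-1})\quad\text{(fermions)},\qquad \phi=\Phi(e_1,\dots,e_{n-1})\prod_l2\cosh(x_l/2)\quad\text{(bosons)},$$
with the $e_k$ evaluated on $y_1,\dots,y_{n-1}$. Set
$$c(x_0)=1\quad\text{(fermions)},\qquad c(x_0)=\cosh(x_0/2)\quad\text{(bosons)}.$$

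The covariant character $\tilde\phi(x_0,\dots,x_{n-1})$ is defined by evaluating the $e_k$ on $y_0,\dots,y_{n-1}$ instead and multiplying by $c(x_0)$. It is even in each variable and symmetric in all $n$ of them. Since $y_0$ vanishes at $x_0=2\pi ik$,
$$\tilde\phi(2\pi ik,x_1,\dots,x_{n-1})=(-\sigma)^k\,\phi(x_1,\dots,x_{n-1}),\qquad k\in\mathbb Z .\tag{5.1}$$

For a finite sum of exponentials $\psi(x_0,\dots,x_{n-1})$, define
$$\mathsf P_\psi(x;\xi)=\Big[\psi(x)\,e^{\xi}\prod_j\frac{x_j/2}{\sinh(x_j/2)}\Big]_{n+1},\tag{5.2}$$
where $[\ ]_{n+1}$ is the part of total degree $n+1$. In the normalization of [1], the anomaly polynomial is
$$\mathcal P_{anom}(r;F)=2\pi\sigma\,\mathsf P_{\tilde\phi}\Big(\frac r{2\pi};\frac{qF}{2\pi}\Big),\qquad p_k=e_k\Big(\frac{r_0^2}{4\pi^2},\dots,\frac{r_{n-1}^2}{4\pi^2}\Big).\tag{5.3}$$
Only Pontryagin classes with $2k\le n+1$ occur, so $n$ eigenvalues lose no information. Adding a multiple of $e_n(y)$ to $\tilde\phi$ would not change (5.3), because $e_n(y)$ starts at degree $2n>n+1$.

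The standard cases are:

| Field | $\lambda$ | $W$ | $\tilde\phi$ |
|---|---|---|---|
| Weyl fermion | $(\frac12,\dots,\frac12)$ | trivial | $1$ |
| self-dual form | $(1,\dots,1)$ | spinor | $\frac12\prod_j2\cosh(x_j/2)$ |
| gravitino | $(\frac32,\frac12,\dots,\frac12)$ | vector | $\sum_j2\cosh x_j-1$ |

These reproduce the polynomials of Alvarez-Gaumé and Witten [18]. In particular, a real self-dual form gives $2\pi L/8$, with $L$ the Hirzebruch polynomial. In four dimensions (5.3) gives the known factor $2s^3-s$ (see §8 and [11]). For fields with no known consistent coupling to a general metric, we take (5.3) as the definition of the anomaly polynomial.

## 6 The reciprocity law

We first prove a summation formula. The method goes back to the counting of lattice points in simplices by Hardy and Littlewood and by Spencer [19]. Relatives of the formula are Zagier's reciprocity law for Dedekind sums and Narukawa's for multiple sine functions [20].

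Let $\psi(x)=\sum_wN_we^{w\cdot x}$ be a finite sum over $w\in\mathbb R^n$, with $N_{-w}=N_w$. For generic $b$ and real $\xi$, consider
$$f(\zeta)=\frac{e^{i\zeta\xi}\,\psi(i\zeta b)}{\zeta^2\prod_j2i\sin(\zeta b_j/2)} .$$
By (5.2), its residue at the origin is $i\,\mathsf P_\psi(b;\xi)/\prod_jb_j$.

The other poles lie at $\zeta=2\pi k/b_j$ with $k\neq0$. They are at most simple, because the ratios of the $b_j$ are irrational. For each $j$ their residues add up to $-iS_j[\psi]$, where
$$S_j[\psi]=\frac{b_j}{4\pi^2}\sum_{k\ne0}\frac{(-1)^k}{k^2}\,\frac{e^{2\pi ik\xi/b_j}\,\psi(2\pi ikb/b_j)}{\prod_{j'\ne j}2i\sin(\pi kb_{j'}/b_j)} .\tag{6.1}$$
This series converges absolutely by (2.2).

Integrate $f$ around the rectangle $|\mathrm{Re}\,\zeta|\le R$, $|\mathrm{Im}\,\zeta|\le1$. By appendix A we can send $R\to\infty$ along values for which all the $|\sin(Rb_j/2)|$ stay above a fixed positive number. Since $|\sin(x+iy)|\ge|\sin x|$, the vertical sides contribute $O(R^{-2})$.

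On the horizontal lines $\mathrm{Im}\,\zeta=\mp1$ we have the uniformly convergent expansions
$$\prod_j\frac1{2i\sin(\zeta b_j/2)}=(\pm1)^n\sum_m e^{\mp i\zeta\,m\cdot b},\qquad m\in\{\tfrac12,\tfrac32,\dots\}^n .$$
Thanks to the factor $\zeta^{-2}$ we may integrate term by term, using
$$\frac1{2\pi i}\int_{\mathbb R\mp i}\frac{e^{i\zeta t}}{\zeta^2}\,d\zeta=i\,(\pm t)_+ .$$
The upper line is traversed from right to left. After sending $w\to-w$ on it, the two lines together give $i\mathcal N_\psi$, where
$$\mathcal N_\psi=\sum_wN_w\sum_m\Big[\big((w-m)\cdot b+\xi\big)_+-(-1)^n\big((w-m)\cdot b-\xi\big)_+\Big].\tag{6.2}$$
Only finitely many terms of (6.2) are nonzero. The residue theorem now gives
$$\sum_jS_j[\psi]=\frac{\mathsf P_\psi(b;\xi)}{b_0\cdots b_{n-1}}-\mathcal N_\psi .\tag{6.3}$$

Take $\psi=\tilde\phi$ and $\xi=q\nu$. By (5.1) and (4.3), $\mathcal G_0/b_0=-\sigma S_0[\tilde\phi]/2\pi$. Since $\tilde\phi$ is symmetric, the same holds for every $j$. Using (5.3), we reach the main result.

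> **Reciprocity law.** For every chiral massless species of finite spin in $d=2n\ge4$, every generic $b$ and every real $\nu$,
> $$\sum_{j=0}^{n-1}\frac{\mathcal G_j}{b_j}=-(2\pi)^{n-1}\frac{\mathcal P_{anom}(b;\nu)}{b_0\cdots b_{n-1}}+\frac{\sigma}{2\pi}\,\mathcal N_{\tilde\phi}\Big|_{\xi=q\nu}.\tag{6.4}$$

The last term vanishes in the chamber
$$\max_w\,w\cdot b+|q\nu|\le\tfrac12\sum_jb_j ,\tag{6.5}$$
where $w$ runs over the weights of $\tilde\phi$. Inside it, the $n$ fluxes add up to the anomaly polynomial alone.

- For a Weyl fermion, (6.5) reads $|q\nu|\le\frac12\sum_jb_j$.
- For a neutral self-dual form it always holds.
- For a gravitino it reads $\max_jb_j+|q\nu|\le\frac12\sum_jb_j$, a region with nonempty interior when $n\ge3$.

In this last region *the gravitino obeys exactly the same law as the Weyl fermion, with its own anomaly polynomial*. The limit $b_0\to\infty$ leaves the region, which is why the replacement rule fails.

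The law also determines each flux separately. Average (6.4) over the shifts $\xi\to\xi+Mb_0$ with $M=1,\dots,N$, and let $N\to\infty$. The term $\mathcal G_0/b_0$ is invariant. The other fluxes average to zero, by absolute convergence and the irrationality of $b_0/b_j$. So $\mathcal G_0/b_0$ is the average of the right-hand side.

## 7 The replacement rule for arbitrary spin

### The high-temperature polynomial

Define
$$\phi^{th}=c(x_0)\,\phi(x_1,\dots,x_{n-1}),\qquad \mathcal P^{th}(r;F)=2\pi\sigma\,\mathsf P_{\phi^{th}}\Big(\frac r{2\pi};\frac{qF}{2\pi}\Big).\tag{7.1}$$
The function $\phi^{th}$ also satisfies (5.1), so $S_0[\phi^{th}]=S_0[\tilde\phi]$. Applying (6.3) to it gives the exact formula
$$\mathcal G=-(2\pi)^{n-1}\frac{\mathcal P^{th}(b;\nu)}{b_1\cdots b_{n-1}}+b_0\,\mathcal R,\qquad \mathcal R=\frac\sigma{2\pi}\Big(\mathcal N_{\phi^{th}}+\sum_lS_l[\phi^{th}]\Big).\tag{7.2}$$

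Let $b_0$ grow with $b_l$ and $\nu$ fixed. Every weight of $\phi^{th}$ has $|w_0|\le\frac12$, so $(w_0-m_0)b_0\le0$ in (6.2) and $\mathcal N_{\phi^{th}}$ stays bounded. The sums $S_l$ oscillate in $b_0$. Appendix A shows that, for almost every $(b_1,\dots,b_{n-1})$,
$$\sup_{B\ge1}\int_B^{B+1}|\mathcal R|^{2/3}\,db_0<\infty .\tag{7.3}$$
For fermions $w_0=0$, and the bound is uniform for $|q\nu|\le\eta b_0$ with any $\eta<\frac12$.

The remainder in (7.2) is therefore $O(T)$ in this mean sense. The polynomial $\mathcal P^{th}$ is even in $b_0$, so each of its $T$-dependent terms grows faster than the remainder and is unambiguous. At $b_0=0$ it agrees with $\mathcal P_{anom}$. In terms of $T$, $\Omega$ and $\mu$, the polynomial part of the flux is
$$\mathcal G_{poly}=(-2\pi)^{n-1}\,\frac{\mathcal P^{th}(2\pi iT,\Omega_1,\dots,\Omega_{n-1};\mu)}{\Omega_1\cdots\Omega_{n-1}} .\tag{7.4}$$

This is the rule for arbitrary spin: **adjoin the eigenvalue $2\pi iT$ to the $\hat A$ genus (the $L$ genus for bosons), but not to the factor $\Phi$ that carries the extra indices of the field.**

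Comparing (7.4) with (2.4), and writing $D=\dim W$, we get
$$\mathfrak F=-2\pi D\Big[\frac{\tau T/2}{\sin(\tau T/2)}e^{\tau q\mu/2\pi}\Big]_{\tau^{n+1}}\ \text{(fermions)},\qquad \mathfrak F=2\pi D\Big[\frac{\tau T/2}{\tan(\tau T/2)}e^{\tau q\mu/2\pi}\Big]_{\tau^{n+1}}\ \text{(bosons)}.\tag{7.5}$$
For $D=1$ this is the result of [1]. For the gravitino $D=2n-1$, in agreement with [9]. Appendix B gives $D$ in general.

When $\lambda_1\le1$ we have $\Phi=1$, so $\mathcal P^{th}=\mathcal P_{anom}$. The numerator of (7.4) is then the thermal anomaly polynomial of [6], with the angular velocities as curvature eigenvalues.

### When the original rule holds

Expand $\tilde\phi=\sum_ae^{ax_0}\phi_a(x_1,\dots,x_{n-1})$. Then $\phi_{-a}=\phi_a$ and $\sum_a\phi_a=\phi$. The label $a$ is integral for fermions and half-odd for bosons. Let $\kappa$ run over the Matsubara numbers, which are half-odd for fermions and integral for bosons. For $a>0$ a telescoping sum gives
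$$\cosh(ax_0)-c(x_0)=2\sinh(x_0/2)\sum_{0<\kappa<a}\sinh(\kappa x_0).$$
Substituting this into (5.2) gives the error of the original rule in closed form:
$$\mathsf P_{\tilde\phi}-\mathsf P_{\phi^{th}}=x_0\Big[e^\xi\prod_l\frac{x_l/2}{\sinh(x_l/2)}\sum_{\kappa>0}2\sinh(\kappa x_0)\sum_{a>\kappa}\phi_a\Big]_n .\tag{7.6}$$

To test (1.1), set $x_l=0$. By symmetry, $\tilde\phi(x_0,0,\dots,0)=\phi(x_0,0,\dots,0)$. So $\phi_a(0)$ is the number $d_a\ge0$ of weights of $W$ with first entry $a$, and the largest $a$ that occurs is $\lambda_1-\frac12$.

For odd $t\le n$, the coefficient of $x_0^{t+1}\xi^{n-t}$ in (7.6) is
$$\frac{2}{t!\,(n-t)!}\sum_{\kappa>0}\kappa^t\sum_{a>\kappa}d_a .$$
This vanishes for $\lambda_1\le1$ and is strictly positive for $\lambda_1>1$. The term $t=1$ is present whenever $q\ne0$, and the term $t=n$ whenever $n$ is odd. If $q=0$ and $n$ is even, both sides of (1.1) vanish identically. Apart from that empty case, **a chiral species obeys (1.1) if and only if its spin is at most one.**

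### The error is quantized

In the dictionary of [6], a term of the thermal polynomial gives a Chern–Simons term on space. Its characteristic form is found by removing one factor of $x_0$ and reading the remaining $x_0$ as the Chern class of the thermal circle bundle. For the error, this form is the bracket in (7.6).

Consider a fermion of integer charge. Each $\phi_a$ is an integer polynomial in the $e_k(y_1,\dots,y_{n-1})$. It is therefore the Chern character of a virtual bundle built from exterior powers of the tangent bundle. Since $\kappa$ is half-odd, $e^{\pm\kappa x_0}$ is $e^{x_0/2}$ times the Chern character of a line bundle. The bracket is thus an integer combination of the densities $\hat A\,e^{x_0/2}\,\mathrm{ch}(E)$.

By the Atiyah–Singer theorem [21], such a density integrates to the index of a twisted Dirac operator on any closed spin$^c$ $2n$-manifold with determinant class $x_0$. So for every fermion, in every even dimension, the error is a Chern–Simons term of integer level. A link between the gravitino failure and quantization was anticipated in [6] and tested in low dimensions in [8].

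## 8 Four dimensions and real rotation

For helicity $s$ we have $\phi=\sinh(sx)/\sinh(x/2)$ and $D=2s$, so
$$\mathcal P_{anom}=\frac{\sigma}{4\pi^2}\Big[\frac s3\,q^3F^3+\frac{2s^3-s}{6}\,qF\,(r_0^2+r_1^2)\Big].$$
In $\mathcal P^{th}$, the factor $(2s^3-s)/6$ multiplying $r_0^2$ becomes $-s/12$ for fermions and $s/6$ for bosons. The factor multiplying $r_1^2$ is unchanged. Hence the $T^2$ term of the flux is linear in $s$, as in [10], while the $\Omega^2$ term carries the anomaly coefficient $2s^3-s$. This accounts for the conflict noted in [11].

**A check of the law.** Take $s=\frac32$, $q\nu=b_1/2$ and $b_1<b_0/2$. Then $\mathcal G_1=0$ term by term. The series (4.3) for $\mathcal G_0$ is elementary and gives
$$\frac{2\pi\mathcal G_0}{b_0}=\frac{b_1^2}{2b_0}-\frac{b_0}{16}.$$
On the other side, $\mathsf P_{\tilde\phi}/b_0b_1=b_1^2/2b_0+7b_0/16$. Only the weight $w=(1,0)$ contributes to (6.2), and its sum telescopes to $\mathcal N_{\tilde\phi}=b_0/2$. The two sides of (6.4) agree.

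**A check against the local current.** For a Weyl fermion with $q=1$ and $\mu=0$, the known current to all orders in the rotation is half the axial current of [22]:
$$j^z=\gamma^4\Big[\frac{T^2\Omega}{12}+\frac{\Omega^3}{48\pi^2}(4\gamma^2-3)\Big].$$
For imaginary $\Omega$ we have $\int d^2x\,\gamma^4=-\pi/\Omega^2$ and $\int d^2x\,\gamma^6=-\pi/2\Omega^2$. The total flux is $\Omega/48\pi-\pi T^2/12\Omega$, which equals $-\partial_\mu\mathcal G_{poly}$ at $\mu=0$.

**Real rotation.** For a Weyl gas in any dimension, the series (4.3) is holomorphic in the region $\mathrm{Im}\,b_l>0$, $|\mathrm{Im}\,q\nu|<\frac12\sum_l\mathrm{Im}\,b_l$. Because $|\sin(x+iy)|\ge|\sin x|$, its boundary value at generic real $b$ and real $\nu$ is the flux. This region contains real $\Omega_l>0$ and real $\mu$ with $|q\mu|<\frac12\sum_l\Omega_l$.

At such points the poles of $f$ lie on the two coordinate axes. Suppose the $\Omega_l$ satisfy (2.2) among themselves. Take large rectangles with sides of comparable length. Let the vertical sides pass midway between real poles, and choose the horizontal sides as in appendix A, with the $\Omega_l$ in place of the $b_j$. On these contours $|f|\le C/|\zeta|^2$, so the residues sum to zero and (6.4) holds with $\mathcal N=0$.

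Each term with $j=l\ge1$ now contains a factor $1/\sinh(2\pi^2kT/\Omega_l)$. The continued flux therefore satisfies
$$\mathcal G=\mathcal G_{poly}+O\big(Te^{-2\pi^2T/\max_l\Omega_l}\big),\qquad T\to\infty .$$
In four dimensions, with $q=1$, the exact formula is
$$\mathcal G=\frac1{2\pi\Omega}\Big[\frac{\mu^3}{6}+\frac{\mu\,(4\pi^2T^2-\Omega^2)}{24}\Big]-\frac{T\Omega}{4\pi^2}\sum_{k\ge1}\frac{(-1)^k\sin(2\pi k\mu/\Omega)}{k^2\sinh(2\pi^2kT/\Omega)} .$$
The last sum is invisible at every order of the derivative expansion.

## 9 Discussion

The replacement rule treats the temperature as one more eigenvalue of the curvature. The reciprocity law gives this an exact meaning: the temperature and the angular velocities enter on an equal footing, and the anomaly polynomial is what remains when one sums over the choice of thermal circle. Gravitini and higher spins obey the law too. They differ from Weyl fermions in crossing walls of $\mathcal N$ on the way to high temperature.

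Our results are for free particles, and we make no claim that (6.4) survives interactions. They hold at generic frequencies. At rational ratios some poles of $f$ collide, and we have not worked out the resulting Dedekind-type sums. The formulas for real rotation are analytic continuations and do not describe a state in unbounded space.

For fermions, the bracket in (7.6) has the form of the anomaly polynomial of chiral fields in $d-2$ dimensions with Kaluza–Klein charges $\pm\kappa$. This suggests that it counts modes bound to the tip of the cone used in [5,6], whose argument is known to fail for gravitini. We have not proved this interpretation. A proof might show which part of the reciprocity law extends to interacting theories.

## Appendices

### A Small denominators

**Genericity.** We use $(\sum_ka_k)^{2/3}\le\sum_ka_k^{2/3}$ for $a_k\ge0$. The integral $\int_0^1|\sin\pi kt|^{-2/3}dt$ is finite and independent of $k$. Hence, for any finite number of variables $t_a$, the periodic function
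$$\Sigma(t)=\sum_{k\ge1}k^{-4/3}\prod_a|\sin\pi kt_a|^{-2/3}$$
is integrable over the unit cube, and so is finite almost everywhere. Taking the $t_a$ to be the ratios $b_{j'}/b_j$ shows that (2.2) holds for almost every $b$.

**Contours.** The set of $R>0$ with $|\sin(Rb_j/2)|<\delta$ has density $\frac2\pi\arcsin\delta$. Choose $\delta$ so that this is less than $1/n$. The union of the $n$ sets then has upper density less than one, so its complement is unbounded.

**The bound (7.3).** Since $|\phi^{th}|\le D$ at imaginary arguments,
$$|S_l[\phi^{th}]|^{2/3}\le C\sum_{k\ge1}k^{-4/3}\,|\sin(\pi kb_0/b_l)|^{-2/3}\prod_{l'\ne l}|\sin(\pi kb_{l'}/b_l)|^{-2/3},$$
with $C$ independent of $b_0$ and $\nu$. A unit interval in $b_0$ meets at most $k/b_l+2$ periods of the first sine, and each period contributes $O(1/k)$ to the integral. The integral over the interval is therefore bounded uniformly in $k$ and in the position of the interval. What remains is $\Sigma$ evaluated at the ratios $b_{l'}/b_l$, which is finite almost everywhere. Together with the bound on $\mathcal N_{\phi^{th}}$, this proves (7.3).

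### B Characters

Put $\Lambda_l=\lambda_l+n-1-l$ and $\Delta=\prod_{l<l'}(2\cosh x_l-2\cosh x_{l'})$. The Weyl character formula for $Spin(2n-2)$ reads
$$\mathrm{ch}V_\lambda=\frac{\det[2\cosh(\Lambda_lx_{l'})]+\det[2\sinh(\Lambda_lx_{l'})]}{2\Delta}.$$
Passing to $\bar\lambda$ flips the sign of $\Lambda_{n-1}$, and hence of the second determinant only. So
$$\mathrm{ch}V_\lambda-\mathrm{ch}V_{\bar\lambda}=\frac{\det[2\sinh(\Lambda_lx_{l'})]}{\Delta}.$$

The Weyl vector of $Spin(2n-1)$ has entries $\varrho_l=n-l-\frac12$. The shifted highest weight of $W$ is therefore $\lambda_l-\frac12+\varrho_l=\Lambda_l$, and
$$\phi=\frac{\det[2\sinh(\Lambda_lx_{l'})]}{\Delta\prod_l2\sinh(x_l/2)} .$$
This proves (4.1). The Weyl dimension formula gives
$$D=\prod_l\frac{\Lambda_l}{\varrho_l}\prod_{l<l'}\frac{\Lambda_l^2-\Lambda_{l'}^2}{\varrho_l^2-\varrho_{l'}^2}.$$
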